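\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\newcommand\ot{\otimes}
\newcommand\ol{\overline}
\newcommand\wt{\widetilde}
\newcommand\eps{\varepsilon}
\newcommand\M{\mathcal M}
\newcommand\N{\mathcal N}
\newcommand\Cen{\mathcal Z}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\mm{\mathfrak m}
\newcommand\LMod[1]{{}_{#1}\M}
\newcommand\Bimod[2]{{}_{#1}\M_{#2}}
\newcommand\BiMod[1]{\Bimod{#1}{#1}}
\newcommand\LCom[1]{{}^{#1}\!\M}
\newcommand\sw[1]{_{(#1)}}
\newcommand\ihom{\underline{\operatorname{hom}}}
\newcommand\sqm{\ensuremath{\sqrt{\text{Morita}}}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
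\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\id{id}

\begin{document}
\title{Optimal base change in quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schauenburg showed that the base $R$ of a $\times_R$-bialgebra can be replaced by any \sqm\ equivalent algebra $S$ without changing the monoidal category of modules. We determine the algebras $S$ for which such a replacement is always possible. Over a field, for any $R\neq0$, they are those Morita equivalent to $R\ot T$ with $T$ nonzero and finite dimensional. The \sqm\ equivalent ones arise from central simple $T$. For pure algebras over any commutative ring the description holds \'etale locally, but it fails globally over $\Z$. We also prove that \sqm\ base change preserves comodules and duals.
\end{abstract}
\maketitle

\section{Introduction}

A quantum groupoid has a total algebra $L$ and a base algebra $R$, the latter standing for the space of objects. In Takeuchi's formulation by $\times_R$-bialgebras \cite{Tak77}, also called bialgebroids, the $L$-modules form a monoidal category under the tensor product over $R$. This category does not remember $R$, and one may ask which algebras can take its place. Let us call $S$ \emph{admissible} for $R$ if every $\times_R$-bialgebra has the same monoidal category of modules as some $\times_S$-bialgebra.

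Schauenburg \cite[Thm.~4.3]{Sch03} proved that $S$ is admissible when $R$ and $S$ are \sqm\ equivalent in the sense of \cite{Tak87}, that is, when their bimodule categories are monoidally equivalent. Szlach\'anyi then characterized the underlying functors of bialgebroids \cite{Szl03}, and described the bialgebroids with a given module category by means of strong comonoid progenerators \cite{Szl05}. His ``blowing up'' of a bialgebra shows that $k^n$ is admissible for the ground ring $k$, so Schauenburg's condition is not necessary. These results turn admissibility into a question about functors or comonoids, but they do not say which algebras occur.

Our main result, Theorem~\ref{main}, gives the exact condition. If $k$ is a field and $R\ne0$, then
\begin{quote}
\emph{$S$ is admissible for $R$ if and only if $S$ is Morita equivalent to $R\ot T$ for a nonzero finite dimensional algebra $T$.}
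\end{quote}
No finiteness assumption is made on $R$ or $S$. Sufficiency is easy, and the work lies in constructing $T$. The proof also classifies the functors responsible for a change of base. It shows that $R$ and $S$ are \sqm\ equivalent if and only if $T$ can be taken central simple. Over an algebraically closed field, \sqm\ equivalence is therefore the same as Morita equivalence.

Schauenburg works over an arbitrary commutative ring $k$, and one would like the same statement there, with $T$ faithfully projective. We show that it is false, even for $k=\Z$ and a faithfully flat $R$. To obtain a correct statement we assume that $k\to R$ is pure, which includes the faithfully flat case. Then the statement holds as it stands if $k$ is Henselian local. For arbitrary $k$ it holds once $T$ is replaced by a category that is \'etale locally the module category of a faithfully projective algebra (Theorem~\ref{etale}). Without purity we obtain only a criterion in terms of functors.

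We also settle the questions in \cite[Rem.~5.6]{Sch03}: \sqm\ base change preserves the monoidal category of comodules and commutes with duality, for all $k$ and $R$. For ordinary Morita base change, duality is treated in \cite{Sch03}, and comodules by El Kaoutit and Kowalzig \cite{EK}. Over a field, preserving both modules and comodules turns out to characterize \sqm\ equivalence.

Our description of \sqm\ equivalence is closely related to Stefanich's classification of invertible and fully dualizable linear categories over G-rings \cite{Ste}, which offers another approach to it over a field. The algebras occurring there are separable, whereas our $T$ need not be. Monoidal equivalences of bimodule categories in finite tensor categories are considered in \cite{XY}. Our method is elementary. A change of base determines a coring, as in \cite{Tak87}. We turn this coring into an algebra without unit by the construction of \cite{BKW}, prove that the algebra is locally finite, and find an idempotent in it from which $T$ can be recovered.

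Sections~\ref{sec:hopf} and \ref{sec:pure} collect preliminaries. Section~\ref{sec:principle} contains the general base change construction, and Section~\ref{sec:class} the classification. Comodules and duality are treated in Section~\ref{sec:comod}, and the counterexample in Section~\ref{sec:ex}.

\section{Hopf algebroids}\label{sec:hopf}

Algebras, unadorned tensor products, functors and Morita equivalences are over the commutative ring $k$. Monoidal functors are strong. A \emph{progenerator} is a finitely generated projective generator, and a $k$-progenerator is called \emph{faithfully projective}. We write $\ol R$ for the opposite algebra, put $R^e=R\ot\ol R$, and identify $\LMod{R^e}$ with $\BiMod R$.

By \cite[Thm.~5.1]{Sch98}, a $\times_R$-bialgebra structure on an $R^e$-ring $L$ amounts to a monoidal structure on $\LMod L$ for which the underlying functor $U\colon\LMod L\to\BiMod R$ is strict monoidal. The action on $X\ot_RY$ is $\ell(x\ot y)=\ell\sw1x\ot\ell\sw2y$. An example is $L=R^e$, with $U$ the identity. The monoidal functor $U$ determines $L$ up to isomorphism. Indeed $L$ is the algebra of natural $k$-linear endomorphisms of $U$, its comultiplication is the action on $1\ot1\in L\ot_RL$, and its counit is the action on $R$. As in \cite{Szl05}, two bialgebroids are \emph{monoidally Morita equivalent} if their module categories are monoidally equivalent.

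Let $\ihom(X,-)$ be the right adjoint of $-\ot_RX$, in $\LMod L$ or in $\BiMod R$. Then $L$ is a \emph{$\times_R$-Hopf algebra} if and only if $U$ preserves these inner hom-functors, meaning that the canonical maps $U\ihom(X,Y)\to\ihom(UX,UY)$ are bijective \cite[Thm.~and Def.~3.5]{Sch00}.

A left $L$-comodule is an $R$-bimodule $M$ with a coassociative and counital map $m\mapsto m\sw{-1}\ot m\sw0\in U(L)\ot_RM$ such that, for $r,s\in R$,
\begin{equation}\label{comod}
(rms)\sw{-1}\ot(rms)\sw0=rm\sw{-1}s\ot m\sw0,\qquad
m\sw{-1}\ol r\ot m\sw0=m\sw{-1}\ot m\sw0r.
\end{equation}
The category $\LCom L$ of comodules is monoidal, the coaction on $M\ot_RN$ being $m\ot n\mapsto m\sw{-1}n\sw{-1}\ot m\sw0\ot n\sw0$. If $L$ is finitely generated projective as a left $\ol R$-module, then $L^\vee=\Hom_{\ol R}(L,R)$ is a $\times_R$-bialgebra. The formula $fm=f(m\sw{-1})m\sw0$ then gives a monoidal equivalence
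\begin{equation}\label{dual}
\LCom L\simeq\LMod{L^\vee}
\end{equation}
that leaves the underlying bimodules unchanged \cite[Thm.~5.12, Cor.~5.15]{Sch00}.

A Morita equivalence between $R$ and $S$, with bimodules $P$ and $Q$, induces a monoidal equivalence $M\mapsto P\ot_RM\ot_RQ$ of bimodule categories. We call it a \emph{Morita functor}. An algebra $T$ is \emph{Azumaya} if it is faithfully projective and $T^e\to\End(T)$ is bijective. By \cite[Ex.~2.4]{Tak87} this holds if and only if $T$ is \sqm\ equivalent to $k$.

\section{Pure algebras and descent}\label{sec:pure}

An algebra $R$ is \emph{pure} if $V\to R\ot V$ is injective for every $k$-module $V$. There are two standard reformulations (see \cite[\S4]{Lam}). One is that every finite system of linear equations over $k$ that is solvable in $R$ is solvable in $k$. The other is that $R^+\to k^+$ has a $k$-linear section, where $V^+=\Hom_\Z(V,\Q/\Z)$.

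Faithfully flat algebras are pure; in particular, so is every nonzero algebra over a field. Purity passes from $R$ to $R^e$ and is stable under extension of scalars. If $R$ is pure, then $R\ot-$ reflects surjections and injections.

A \emph{descent datum} on a left $R$-module $Y$ is an $R$-linear map $\rho\colon Y\to R\ot Y$, written $y\mapsto y_{-1}\ot y_0$, such that
\[
y_{-1}y_0=y,\qquad y_{-1}\ot\rho(y_0)=y_{-1}\ot1\ot y_0 .
\]
Its \emph{coinvariants} are the $y$ with $\rho(y)=1\ot y$. The next lemma is known, and its proof follows \cite{Mes,JT}.

\begin{Lem}\label{descent}
If $R$ is pure, then $V\mapsto R\ot V$ is an equivalence from $k$-modules to $R$-modules with descent datum. Its inverse takes coinvariants.
\end{Lem}
\begin{proof}
Put $\eta(y)=1\ot y$, $\delta=\rho-\eta$ and $V=\ker\delta$. We have $(R\ot\delta)\rho=0$. Since $(R\ot X)^+=\Hom(X,R^+)$, a section of $R^+\to k^+$ gives maps $\sigma_X\colon X^+\to(R\ot X)^+$, natural in the $k$-module $X$, with $\eta^+\sigma_Y=\id$. Naturality yields $\rho^+\sigma_Y\delta^+=\rho^+(R\ot\delta)^+\sigma_{R\ot Y}=0$, whence $\delta^+\sigma_Y\delta^+=-\delta^+$. So the kernel and the image of $\delta^+$ are direct summands, and $(R\ot Y)^+\to Y^+\to V^+\to0$ stays exact under $\Hom(R,-)$. This means that
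\[
0\to R\ot V\to R\ot Y\xrightarrow{R\ot\delta}R\ot R\ot Y
\]
is exact. Thus $\rho$ takes values in $R\ot V$, and it is inverse to the multiplication $R\ot V\to Y$. This multiplication is the counit of the adjunction. The unit therefore becomes bijective after tensoring with $R$, so it is bijective.
\end{proof}

\begin{Lem}\label{proj}
Let $A$ be a pure algebra and $T$ a $k$-module. If $T\ot A$ is a progenerator over $A$, then $T$ is faithfully projective.
\end{Lem}
\begin{proof}
Choose $\pi\colon k^n\to T$ with $\pi\ot A$ surjective; then $\pi$ is surjective. The kernel of $\pi\ot A$ is generated by a finitely generated submodule $N\subset\ker\pi$. The map $k^n/N\to T$ becomes bijective over $A$, so it is bijective. The existence of a section of $\pi$ is now expressed by a finite linear system over $k$. This system is solvable in $A$, hence in $k$. Finally, $T$ is faithful because $T\ot A$ is faithful and $k\subset A$.
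\end{proof}

We use two facts about Henselian rings \cite{Ray}. If $(k,\mm)$ is Henselian local and $B$ is a module-finite $k$-algebra, then idempotents lift from $B/\mm B$ to $B$. (For $B$ without unit, apply this to $k\oplus B$.) Also, the Henselization of any ring $k$ at a prime is a filtered colimit of \'etale $k$-algebras.

\begin{Lem}\label{split}
Let $k$ be Henselian local and $R$ pure. There are a Henselian local $k$-algebra $K$ and a $k$-linear map $\lambda\colon R\to K$ with $\lambda(1)=1$, such that every finitely presented commutative $k$-algebra that maps to $K$ also maps to $k$.
\end{Lem}
\begin{proof}
Consider the equations $t_1=1$, $t_{r+r'}=t_r+t_{r'}$, $t_{ar}=at_r$ in unknowns $t_r$, where $r,r'\in R$ and $a\in k$. They are solvable in $R$, so any finitely many of them are solvable in $k$. By the compactness theorem, the whole system has a solution in an elementary extension $K$ of the ring $k$. Put $\lambda(r)=t_r$. Being Henselian local is a first order property, and so is the solvability of a given finite system of polynomial equations over $k$.
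\end{proof}

Over a field one can of course take $K=k$.

\section{A general base change principle}\label{sec:principle}

\begin{Def}
A \emph{base change functor} from $R$ to $S$ is a faithful monoidal functor $F\colon\BiMod R\to\BiMod S$ that preserves limits and colimits.
\end{Def}

By the Eilenberg--Watts theorem, a colimit preserving functor from left $A$-modules to another module category has the form $P\ot_A-$. It preserves limits if and only if $P_A$ is flat and finitely presented, that is, finitely generated projective. In that case it is faithful if and only if $P_A$ is a generator. So a colimit preserving monoidal functor $F$ is a base change functor if and only if $F(R^e)$ is a progenerator as a right $R^e$-module.

Monoidal equivalences are base change functors. For a faithfully projective algebra $T$, so is
\[
F_T\colon\BiMod R\to\BiMod{R\ot T},\qquad M\mapsto M\ot T,
\]
with monoidal structure given by the multiplication of $T$. We call a functor \emph{standard} if it is monoidally isomorphic to some $F_T$ followed by a Morita functor.

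The following theorem is an easy consequence of the work of Schauenburg and Szlach\'anyi; compare \cite[Thm.~4.3]{Sch03} and \cite[\S5]{Szl05}.

\begin{Thm}\label{principle}
For any $k$-algebras $R$ and $S$ the following are equivalent:
\begin{enumerate}
\item $S$ is admissible for $R$.
\item $R^e$ is monoidally Morita equivalent to a $\times_S$-bialgebra.
\item There is a base change functor $F$ from $R$ to $S$.
\end{enumerate}
More precisely, given $F$ and a $\times_R$-bialgebra $L$, there are a $\times_S$-bialgebra $\wt L$ and a monoidal equivalence $G\colon\LMod L\to\LMod{\wt L}$ with $\wt UG\cong FU$ as monoidal functors, where $\wt U$ is the underlying functor of $\wt L$.
\end{Thm}
\begin{proof}
Clearly (1) implies (2). If $G\colon\BiMod R\to\LMod{\wt L}$ is a monoidal equivalence, then $\wt UG$ is a base change functor, so (2) implies (3).

Given $F$ and $L$, the functor $FU$ is faithful and preserves limits and colimits. It is therefore $P\ot_L-$ for an $S^e$-$L$-bimodule $P$ that is a progenerator over $L$. Now $\wt L=\End_L(P)$ is an $S^e$-ring, and $G=P\ot_L-$ is an equivalence onto $\LMod{\wt L}$ with $\wt UG\cong FU$. Transport the monoidal structure along $G$, so that $\wt U$ becomes monoidal. Then move the actions of $\wt L$ along the structure isomorphisms of $\wt U$ to the bimodules $\wt UX\ot_S\wt UY$ and $S$. This makes $\wt U$ strict, and so $\wt L$ is a $\times_S$-bialgebra.
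\end{proof}

If $F$ is an equivalence, then $\wt L$ is Schauenburg's \sqm\ base change of $L$. For $F=F_T$ we get $\wt L=L\ot\End(T)$, acting on $X\ot T$ factorwise. The next result extends \cite[Prop.~4.6]{Sch03} to all base change functors.

\begin{Prop}\label{hopf}
In Theorem~\ref{principle}, $\wt L$ is a $\times_S$-Hopf algebra if and only if $L$ is a $\times_R$-Hopf algebra.
\end{Prop}
\begin{proof}
Since $\wt UG\cong FU$ and $F$ reflects isomorphisms, it suffices to show that $F\ihom(M,N)\to\ihom(FM,FN)$ is always bijective. This map is the mate of $\xi\colon F(-)\ot_SFM\cong F(-\ot_RM)$, that is, the transformation induced by $\xi$ on right adjoints. Both sides turn colimits in $M$ into limits, so we may take $M=W:=R\ot R$.

Besides its outer actions, $W$ has the inner actions $r(a\ot b)r'=ar'\ot rb$. These make $W$ an $R\ot R$-bimodule and $C=FW$ an $S\ot R$-bimodule. The functors $-\ot_RW$ and $-\ot_SC$ factor as
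\begin{gather*}
\BiMod R\xrightarrow{-\ot R}\Bimod R{R\ot R}\xrightarrow{-\ot_{R\ot R}W}\Bimod R{R\ot R}\longrightarrow\BiMod R,\\
\BiMod S\xrightarrow{-\ot R}\Bimod S{S\ot R}\xrightarrow{-\ot_{S\ot R}C}\Bimod S{S\ot R}\longrightarrow\BiMod S,
\end{gather*}
where the last arrows forget the second right action. As $F$ is monoidal and preserves colimits, it maps the first row to the second. The three resulting squares commute up to canonical isomorphisms whose composite is $\xi$. It is enough to see that each of the three has an invertible mate.

In the first square the right adjoints are forgetful functors, which commute with $F$. In the last they are $\Hom(R,-)$, which commutes with $F$ because $F$ preserves limits. For the middle square, note that $W$ is the regular $R\ot R$-bimodule twisted by the flip. Hence $W\ot_{R\ot R}W$ is the regular bimodule, and applying $F$ gives $C\ot_{S\ot R}C\cong S\ot R$. Both middle arrows are thus equivalences, and the mate is invertible.
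\end{proof}

\section{The classification of base changes}\label{sec:class}

\subsection{The coring of a base change functor}

Fix a base change functor $F$ from $R$ to $S$. We identify $F(R)=S$ and $F(M)\ot_SF(N)=F(M\ot_RN)$, and write $x\cdot y$ for $x\ot_Sy$. For a $k$-module $V$ we regard $M\ot V$ as a bimodule through $M$, so that $F(M\ot V)=F(M)\ot V$. The symbol $R_0$ denotes $R$ in the role of such a $V$. Tensor powers of $R$ carry the outer bimodule structure, so $R^{\ot m}\ot_RR^{\ot n}=R^{\ot(m+n-1)}$.

The bimodule $C=F(R\ot R)$ is an $S$-coring with
\[
\Delta=F(a\ot b\mapsto a\ot1\ot b),\qquad\eps=F(a\ot b\mapsto ab).
\]
The counit $\eps$ is surjective. Moreover $C$ is a progenerator over $R^e$, where $u\ot\ol v$ acts by
\[
\iota_{u,v}=F(a\ot b\mapsto au\ot vb).
\]
A matrix $g\in M_n(C)$ is \emph{multiplicative} if $\Delta(g_{ij})=\sum_lg_{il}\cdot g_{lj}$ for all $i,j$. It is \emph{full} if the elements $\eps(g_{ij})$ generate $S$ as an ideal.

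Let $K$ be a commutative $k$-algebra. A bimodule over the $K$-algebra $R\ot K$ is an $R$-bimodule with an action of $K$ by endomorphisms, so $F$ induces a functor $F_K$ on these bimodules. It is monoidal, since the tensor product over $R\ot K$ is a colimit formed from the one over $R$. Thus $F_K$ is a base change functor over $K$, and its coring is $C\ot K$.

Algebra maps $K\to K'$ preserve full multiplicative matrices. Both conditions on such a matrix are witnessed by finitely many equations. So if $K$ is a filtered colimit of algebras $K_i$ and $C\ot K$ has a full multiplicative matrix, then so does some $C\ot K_i$.

\begin{Prop}\label{grouplike}
If $R$ is pure and $C$ has a full multiplicative matrix, then $F$ is standard.
\end{Prop}
\begin{proof}
Let $g$ be the matrix and put $p=\eps(g)\in M_n(S)$. The counit axioms give $pg=g=gp$ and $p^2=p$. By fullness $S$ is Morita equivalent to $pM_n(S)p$. The corresponding Morita functor is $N\mapsto pM_n(N)p$, with monoidal structure given by matrix multiplication. After composing $F$ with this functor, we may assume that $g\in C$ is grouplike: $\Delta(g)=g\cdot g$ and $\eps(g)=1$.

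For a bimodule $M$ define
\[
\theta\colon M\to F(M),\qquad\theta(m)=F(a\ot b\mapsto amb)(g).
\]
This is $k$-linear and natural in $M$, and $\theta(1\ot1)=g$. Since $g$ is grouplike,
\begin{equation}\label{theta}
\theta(m\ot_Rn)=\theta(m)\cdot\theta(n),\qquad\theta(1_R)=1_S .
\end{equation}
In particular $\phi=\theta\colon R\to S$ is an algebra map, and every $\theta$ is $R$-bilinear.

We claim that the natural map
\[
\kappa\colon M\ot_RS\to F(M),\qquad m\ot s\mapsto\theta(m)s,
\]
is bijective. Both sides preserve colimits, so it suffices to treat $M=R\ot R$. We identify the source with $F(R\ot R_0)=S\ot R$, so that $\kappa(s\ot r)=\theta(r\ot1)s$. Consider the bimodule maps
\begin{align*}
\pi&\colon R^{\ot3}\to R\ot R_0,&a\ot b\ot d&\mapsto ad\ot b,\\
\pi'&\colon R^{\ot2}\ot R_0\to R^{\ot2},&a\ot d\ot r&\mapsto ar\ot d.
\end{align*}
Then $\kappa(z)=F(\pi')(g\cdot z)$. Define a right $S$-linear map $\alpha\colon C\to S\ot R$ by $\alpha(c)=F(\pi)(g\cdot c)$. By \eqref{theta} and naturality,
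\[
\alpha(\theta(r\ot1))=F(\pi)\theta(1\ot r\ot1)=1\ot r,
\]
so $\alpha\kappa=\id$. On the other hand, using $g\cdot g=\Delta(g)$,
\begin{align*}
\kappa\alpha(c)&=F(a\ot b\ot b'\ot d\mapsto ab'\ot bd)(g\cdot g\cdot c)\\
&=F(a\ot b'\ot d\mapsto ab'\ot d)(g\cdot c)=\eps(g)c=c.
\end{align*}
This proves the claim.

By the claim there is a unique map $\rho\colon S\to R\ot S$, $s\mapsto s_{-1}\ot s_0$, with $sg=\phi(s_{-1})gs_0$. It is left $R$-linear, and applying $\eps$ gives $s=\phi(s_{-1})s_0$. In $F(R^{\ot3})$ we have
\[
\kappa(s_{-1}\ot\rho(s_0))=sg\cdot g=\Delta(sg)=\kappa(s_{-1}\ot1\ot s_0),
\]
where $R^{\ot3}\ot_RS=R\ot R\ot S$. So $\rho$ is a descent datum. Its coinvariants form the subalgebra
\[
T=\{t\in S\mid tg=gt\}.
\]
Every $\theta(m)$ is the image of $g$ under an $S$-bimodule map, and so commutes with $T$. By Lemma~\ref{descent}, $r\ot t\mapsto\phi(r)t$ is therefore an algebra isomorphism $R\ot T\to S$. Now $\kappa$ becomes a natural isomorphism
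\[
M\ot T\to F(M),\qquad m\ot t\mapsto\theta(m)t,
\]
of $S$-bimodules, which is monoidal by \eqref{theta}. Finally $R^e\ot T\cong F(R^e)$ is a progenerator over $R^e$, so $T$ is faithfully projective by Lemma~\ref{proj}.
\end{proof}

\subsection{Finding a multiplicative matrix}

Suppose for the moment that there is a $k$-linear map $\lambda\colon R\to k$ with $\lambda(1)=1$. For $x,y\in C$ put
\[
x*y=F(a\ot b\ot d\mapsto\lambda(b)\,a\ot d)(x\cdot y).
\]
This is the product on a coseparable coring considered in \cite[Thm.~2.6]{BKW}. It makes $C$ an associative $k$-algebra, in general without unit, and
\begin{gather}
c=c\sw1*c\sw2,\label{firm}\\
\Delta(x*c*y)=(x*c\sw1)\cdot(c\sw2*y),\label{frob}\\
\iota_{u,v}(x*c*y)=\iota_{u,1}(x)*c*\iota_{1,v}(y).\label{inner}
\end{gather}
Each of these assertions is obtained by applying $F$ to the corresponding identity for $F=\id$, where $(a\ot b)*(a'\ot b')=\lambda(ba')\,a\ot b'$. Expressions such as $C*X*C$ will denote $k$-linear spans.

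\begin{Lem}\label{locfin}
There is a finite set $X\subset C$ with $C=C*X*C$. Every finitely generated subalgebra of $(C,*)$ is a finitely generated $k$-module.
\end{Lem}
\begin{proof}
Choose a finite dual basis $c_i\in C$, $f_i\colon C\to R^e$ of the right $R^e$-module $C$. Using \eqref{firm} twice, write each $c_i$ as a finite sum of triple products, and let $X$ be the set of all middle factors. By \eqref{inner}, $C*X*C$ is an $R^e$-submodule. It contains the $c_i$, so it equals $C$.

Next let $x,y\in C$. The isomorphism $a\ot b\ot b'\ot d\mapsto(a\ot d)\ot b\ot b'$ from $R^{\ot4}$ to $R^{\ot2}\ot R_0\ot R_0$ identifies $F(R^{\ot4})$ with $C\ot R\ot R$. Write $x\cdot c_i\cdot y=\sum_jz_{ij}\ot b_{ij}\ot b'_{ij}$ accordingly. Then
\begin{align*}
x*\iota_{u,v}(c_i)*y&=F\bigl(a\ot b\ot b'\ot d\mapsto\lambda(bu)\lambda(vb')\,a\ot d\bigr)(x\cdot c_i\cdot y)\\
&=\sum_j\lambda(b_{ij}u)\lambda(vb'_{ij})\,z_{ij}.
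\end{align*}
The coefficients depend $k$-linearly on $u\ot\ol v$. Substituting $f_i(c)$ for $u\ot\ol v$ and summing over $i$, we find that the operator $c\mapsto x*c*y$ is a finite sum of operators $c\mapsto\ell(c)z$ with $\ell\in\Hom(C,k)$ and $z\in C$.

Now let $Y\subset C$ be finite. Let $(\ell_q,z_q)$ be the finitely many pairs needed for all $x,y\in Y$. Let $Y'$ consist of the elements of $Y$, their products of length two, and the $z_q$. The values $\ell_q(w)$ with $w\in Y'$ generate a Noetherian subring $k_0\subset k$. The module $k_0Y'$ is stable under $c\mapsto x*c*y$ for $x,y\in Y$. By induction on length it contains every product of elements of $Y$. The $k_0$-span of these products is therefore finitely generated, and so is their $k$-span.
\end{proof}

\begin{Prop}\label{matrix}
If $k$ is Henselian local and $R$ is pure, then $C$ has a full multiplicative matrix.
\end{Prop}
\begin{proof}
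Take $K$ as in Lemma~\ref{split}. It suffices to find such a matrix in $C\ot K$. Indeed the matrix is then defined over a finitely presented $k$-algebra mapping to $K$, and that algebra maps to $k$. Replacing $F$ by $F_K$, we may thus assume that $\lambda\colon R\to k$ exists as above.

We first find an idempotent $e$ of $(C,*)$ with $C=C*e*C$. Take $X$ as in Lemma~\ref{locfin}. Since $X\subset C*X*C$, there is a finitely generated subalgebra $B\supset X$ such that $X\subset J:=B*X*B$. Then $J=B*J$, and both $B$ and $J$ are finitely generated $k$-modules.

Let $\mm$ be the maximal ideal of $k$. The finite dimensional algebra $B/\mm B$ has an idempotent such that the quotient by the ideal it generates is nilpotent: lift the unit of the semisimple quotient, taking $0$ if this quotient is zero. Lift it further to an idempotent $e\in B$. The algebra $B'=B/(B*e*B)$ satisfies $B'^N\subset\mm B'$ for some $N$. So the image $J'$ of $J$ satisfies
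\[
J'=B'^N*J'\subset\mm J'.
\]
By Nakayama's lemma $J'=0$. Hence $X\subset B*e*B$, and $C=C*e*C$.

Write $\Delta(e)=\sum_ia_i\cdot b_i$. By \eqref{frob} applied to $e=e*e*e$, we may assume that $b_i=b_i*e$ for all $i$. Put $g_{ij}=b_i*a_j$. For every $c'\in C$, \eqref{frob} gives
\[
\Delta(b_i*c')=\Delta(b_i*e*c')=\sum_lg_{il}\cdot(b_l*c').
\]
Taking $c'=a_j$ shows that $g$ is multiplicative. We also obtain
\[
(C\ot\Delta)\Delta(c*e*c')=\sum_{i,j}(c*a_i)\cdot g_{ij}\cdot(b_j*c').
\]
Applying $\eps$ to all three factors shows that $\eps(c*e*c')$ lies in the ideal generated by the $\eps(g_{ij})$. Since $C=C*e*C$ and $\eps$ is surjective, $g$ is full.
\end{proof}

\subsection{Fields and Henselian rings}

\begin{Thm}\label{main}
Assume one of the following:
\begin{enumerate}
\item[(a)] $k$ is a field and $R\neq0$, or more generally $k$ is Henselian local and $R$ is pure;
\item[(b)] $k$ is arbitrary and $R$ is faithfully projective.
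\end{enumerate}
Then every base change functor from $R$ to an algebra $S$ is standard. Consequently, $S$ is admissible for $R$ if and only if it is Morita equivalent to $R\ot T$ for a faithfully projective algebra $T$.
\end{Thm}
\begin{proof}
By Theorem~\ref{principle} and Proposition~\ref{grouplike}, we only need a full multiplicative matrix in $C$. In case (a) this is Proposition~\ref{matrix}.

In case (b), $R\ot R$ is finitely generated projective as a left $R$-module. This property of a bimodule is equivalent to the existence of a dual on the appropriate side, so it is preserved by $F$. Let $(c_i,f_i)$ be a finite dual basis of the left $S$-module $C$, and put $g_{ij}=(C\ot f_j)\Delta(c_i)$. Then $\Delta(c_i)=\sum_jg_{ij}\cdot c_j$, and so $\sum_jg_{ij}f_m(c_j)=g_{im}$. Applying $C\ot C\ot f_m$ to the coassociativity identity for $c_i$ now gives $\Delta(g_{im})=\sum_lg_{il}\cdot g_{lm}$. Finally $\eps(c_i)=\sum_j\eps(g_{ij})\eps(c_j)$, and the $\eps(c_i)$ generate $S$ as a left ideal. So $g$ is full.
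\end{proof}

\begin{Cor}\label{azumaya}
Under the hypotheses of Theorem~\ref{main}, $F_T$ is an equivalence if and only if $T$ is Azumaya. Hence $S$ is \sqm\ equivalent to $R$ if and only if it is Morita equivalent to $R\ot T$ for an Azumaya algebra $T$.
\end{Cor}
\begin{proof}
The functor $F_T$ is the equivalence $\LMod{R^e}\simeq\LMod{R^e\ot\End(T)}$, followed by restriction along $R^e\ot T^e\to R^e\ot\End(T)$. Restriction along an algebra map is an equivalence if and only if the map is bijective. Since $R^e$ is pure, this holds if and only if $T^e\to\End(T)$ is bijective. The second assertion follows from Theorem~\ref{main}.
\end{proof}

In particular, \sqm\ equivalence coincides with Morita equivalence over any field with trivial Brauer group.

\subsection{Arbitrary ground rings}

Let $\N$ be a cocomplete $k$-linear category and $A$ a $k$-algebra. We write ${}_A\N$ for the category of objects $Z$ of $\N$ equipped with an algebra map $A\to\End(Z)$. The monoidal category $\BiMod A$ acts on ${}_A\N$ by $(M,Z)\mapsto M\ot_AZ$, and the action preserves colimits in each variable.

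Call $\N$ an \emph{\'etale form} if there are a faithfully flat \'etale $k$-algebra $K$, a faithfully projective $K$-algebra $T$, and a $K$-linear equivalence ${}_K\N\simeq\LMod T$. The basic example is $\N=\LMod T$ with $K=k$; here ${}_R\N=\LMod{R\ot T}$.

\begin{Thm}\label{etale}
Let $R$ be a pure algebra over an arbitrary commutative ring $k$.
\begin{enumerate}
\item A colimit preserving monoidal functor $F\colon\BiMod R\to\BiMod S$ is a base change functor if and only if $F_K$ is standard for some faithfully flat \'etale $k$-algebra $K$.
\item $S$ is admissible for $R$ if and only if $\LMod S\simeq{}_R\N$ for an \'etale form $\N$.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) Let $F$ be a base change functor and $\mathfrak p$ a prime of $k$. By Proposition~\ref{matrix}, there is a full multiplicative matrix over the Henselization at $\mathfrak p$. It is defined over an \'etale $k$-algebra whose spectrum has a point above $\mathfrak p$. \'Etale maps are open, so finitely many of these algebras cover $\Spec k$. Let $K$ be their product. After padding with zeros, the matrices combine to a full multiplicative matrix in $C\ot K$. By Proposition~\ref{grouplike}, $F_K$ is standard.

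Conversely, suppose that $F_K$ is standard. Then $F$ is exact and faithful, since $F(M)\ot K=F_K(M\ot K)$. The $R^e$-module $F(R^e)$ is finitely presented by faithfully flat descent. It is therefore a progenerator.

(2) Suppose that $\LMod S\simeq{}_R\N$. Then $\BiMod R$ acts on $\LMod S$. By the Eilenberg--Watts theorem, the action has the form $F(M)\ot_S-$ for a colimit preserving monoidal functor $F$. Passing to $K$-modules gives
\[
\LMod{S\ot K}\simeq{}_{R\ot K}\N\simeq\LMod{R\ot T}.
\]
Under this equivalence, tensoring with $F_K(M)$ corresponds to tensoring with $M\ot_KT$, compatibly with composition. So $F_K$ is standard, and $S$ is admissible by (1).

Conversely, let $F$ be a base change functor and let $\N$ be the category of left comodules over the coring $C$. It is cocomplete, with colimits computed in $\LMod S$. The maps $\iota_{1,r}$ define a left action of $R$ on $C$ that is left $C$-colinear and right $S$-linear. We thus have a functor
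\[
\Phi\colon\LMod S\to{}_R\N,\qquad Y\mapsto C\ot_SY.
\]
Colinear maps $Z\to C\ot_SY$ correspond to $S$-linear maps $f\colon Z\to Y$. The colinear map commutes with $R$ if and only if $f$ annihilates all elements $rz-\eps(\iota_{1,r}z\sw{-1})z\sw0$. Hence $\Phi$ has a left adjoint, which takes the quotient of $Z$ by these elements. Both functors, and the unit and counit of the adjunction, commute with $-\ot K$.

Choose $K$ as in (1). The category ${}_K\N$ consists of the comodules over $C\ot K$. A Morita equivalence identifies the comodules over a coring with those over its image under the Morita functor, compatibly with $\Phi$. So we may assume that $F_K=F_T$. A comodule is then an $R\ot T$-module with a $T$-linear descent datum for $K\to R\ot K$. By Lemma~\ref{descent}, ${}_K\N\simeq\LMod T$, and $\N$ is an \'etale form.

Over $K$, the functor $\Phi$ sends $Y$ to $(R\ot K)\ot_KY$ with its canonical descent datum, the additional action of $R$ being the one on $Y$. Under ${}_K\N\simeq\LMod T$ this is the identity functor of $\LMod{R\ot T}$. The unit and counit of the adjunction therefore become isomorphisms after tensoring with $K$. By faithful flatness, $\Phi$ is an equivalence.
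\end{proof}

\section{Comodules and duality}\label{sec:comod}

To compare comodules we express them in terms of the underlying functor on modules. The idea is that of Majid's dual of a monoidal functor \cite{Maj}. It also underlies the descriptions of weak centers in \cite{Sch00,ACM}.

For a monoidal functor $V$ with values in $\BiMod R$, let $\Cen(V)$ be the following category. Its objects are bimodules $M$ with natural bimodule maps
\[
c_X\colon M\ot_RVX\to VX\ot_RM,
\]
not required to be invertible. We require that $c$ be the canonical map at the unit object, and that $c_{X\ot Y}=(VX\ot c_Y)(c_X\ot VY)$. Morphisms are the bimodule maps commuting with $c$. The tensor product of $(M,c)$ and $(N,d)$ is $M\ot_RN$ with the maps $(c_X\ot N)(M\ot d_X)$.

\begin{Lem}\label{center}
For any $\times_R$-bialgebra $L$, the monoidal categories $\LCom L$ and $\Cen(U)$ are isomorphic by a functor that preserves the underlying bimodules.
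\end{Lem}
\begin{proof}
Given $(M,c)$, put $m\sw{-1}\ot m\sw0=c_L(m\ot1)$. Naturality with respect to the maps $L\to X$, $\ell\mapsto\ell x$, forces
\begin{equation}\label{half}
c_X(m\ot x)=m\sw{-1}x\ot m\sw0 .
\end{equation}
Conversely, \eqref{half} defines a natural family of bimodule maps exactly when \eqref{comod} holds; necessity is seen from $X=L$ and $x=1$. The condition at the unit object $R$ is counitality. The two sides of the condition on $c_{X\ot Y}$ send $m\ot x\ot y$ to
\[
m_{(-1)(1)}x\ot m_{(-1)(2)}y\ot m\sw0\quad\text{and}\quad m\sw{-1}x\ot m_{(0)(-1)}y\ot m_{(0)(0)}.
\]
So this condition is coassociativity, as one sees by taking $X=Y=L$ and $x=y=1$. By \eqref{half}, the morphisms in the two categories agree. On a tensor product we get $m\ot n\ot x\mapsto m\sw{-1}n\sw{-1}x\ot m\sw0\ot n\sw0$, which corresponds to the tensor product of comodules.
\end{proof}

\begin{Thm}\label{duality}
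Let $k$ and $R$ be arbitrary, let $F\colon\BiMod R\to\BiMod S$ be a monoidal equivalence, and let $\wt L$ be the base change of a $\times_R$-bialgebra $L$ along $F$.
\begin{enumerate}
\item $F$ lifts to a monoidal equivalence $\LCom L\simeq\LCom{\wt L}$.
\item If $L$ is finitely generated projective as a left $\ol R$-module, then so is $\wt L$ as a left $\ol S$-module, and $(\wt L)^\vee\cong\wt{L^\vee}$ as $\times_S$-bialgebras.
\end{enumerate}
\end{Thm}
\begin{proof}
Applying $F$ to $M$ and to the maps $c_X$ gives a monoidal equivalence $\Cen(U)\simeq\Cen(FU)$. Since $FU\cong\wt UG$ with $G$ a monoidal equivalence, $\Cen(FU)\simeq\Cen(\wt U)$. Now (1) follows from Lemma~\ref{center}.

The finiteness assertion in (2) is already in \cite[Rem.~5.6]{Sch03}. To see it, note that $G^{-1}(\wt L)$ is a direct summand of some $L^n$. So $\wt U(\wt L)$ is a direct summand of $FU(L)^n$, and $F$ preserves the existence of duals. By \eqref{dual} and (1) we have monoidal equivalences
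\[
\LMod{\wt{L^\vee}}\simeq\LMod{L^\vee}\simeq\LCom L\simeq\LCom{\wt L}\simeq\LMod{(\wt L)^\vee}.
\]
They lift $F^{-1}$, the identity, $F$ and the identity, respectively. Their composite is thus compatible with the monoidal underlying functors to $\BiMod S$, and these functors determine the bialgebroids.
\end{proof}

So the comodule version of \sqm\ base change proposed in \cite[Rem.~5.6]{Sch03} exists in general, and it agrees with the module version. The hypothesis of Theorem~\ref{duality} is optimal in the following sense.

\begin{Cor}\label{both}
Under the hypotheses of Theorem~\ref{main}, the following are equivalent:
\begin{enumerate}
\item $R$ and $S$ are \sqm\ equivalent.
\item For every $\times_R$-bialgebra $L$ there is a $\times_S$-bialgebra $L'$ with monoidal equivalences $\LMod L\simeq\LMod{L'}$ and $\LCom L\simeq\LCom{L'}$.
\end{enumerate}
\end{Cor}
\begin{proof}
Theorem~\ref{duality} shows that (1) implies (2). Assume (2) for $L=R^e$. The composite $F\colon\BiMod R\simeq\LMod{L'}\to\BiMod S$ is a base change functor, hence standard, say with algebra $T$. By Lemma~\ref{center}, $\LCom{L'}\simeq\Cen(F)\simeq\Cen(F_T)$.

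An object of $\Cen(F_T)$ is an $R\ot T$-bimodule $M$ with maps $M\ot_RX\to X\ot_RM$ as in the definition of $\Cen(\id)$, which are in addition $T$-bilinear. In other words, it is a $T$-bimodule in $\Cen(\id)\cong\LCom{R^e}$.

Now $V\mapsto R\ot V$ is a monoidal equivalence $\LMod k\simeq\LCom{R^e}$ (compare \cite{ACM}). Indeed, an $R^e$-coaction is a descent datum, so Lemma~\ref{descent} applies, and the unit condition on $c$ shows that the coinvariants commute with $R$. Consequently
\[
\BiMod T\simeq\LCom{L'}\simeq\LCom{R^e}\simeq\LMod k
\]
as monoidal categories. Thus $T$ is Azumaya, and $F$ is an equivalence by Corollary~\ref{azumaya}.
\end{proof}

\section{An example over the integers}\label{sec:ex}

We show that the \'etale forms in Theorem~\ref{etale} cannot be replaced by algebras. Let $k=\Z$, $k_1=\Z[1/2]$, $k_2=\Z[1/3]$ and $k_{12}=\Z[1/6]$. Put
\begin{align*}
T_1&=\{(a,b)\in k_1\times k_1\mid b-a\in3k_1\},\\
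T_2&=\{(a,B)\in k_2\times M_2(k_2)\mid B-a1\in2M_2(k_2)\}.
\end{align*}

\begin{Prop}\label{example}
The algebra $R=k_1\times k_2$ is faithfully flat over $\Z$, and $S=T_1\times T_2$ is admissible for $R$. However, $S$ is not Morita equivalent to $R\ot T$ for any ring $T$.
\end{Prop}
\begin{proof}
The spectra of $k_1$ and $k_2$ form an open cover of $\Spec\Z$, so $R$ is faithfully flat. The rings $T_1[1/6]=k_{12}\times k_{12}$ and $T_2[1/6]=k_{12}\times M_2(k_{12})$ are Morita equivalent through
\[
P_{12}=k_{12}\times k_{12}^{1\times2},\qquad P_{21}=k_{12}\times k_{12}^{2\times1}.
\]
Put $P_{ii}=T_i$. Matrix multiplication gives associative isomorphisms $P_{ij}\ot_{T_j}P_{jl}\cong P_{il}\ot k_j$. An $R$-bimodule $M$ is a direct sum of $k_i\ot k_j$-modules $M_{ij}$, and $(M\ot_RN)_{il}=\bigoplus_jM_{ij}\ot N_{jl}$. Therefore
\[
F(M)=\bigoplus_{i,j}M_{ij}\ot P_{ij}
\]
defines a colimit preserving monoidal functor $\BiMod R\to\BiMod S$. Each $P_{ij}$ is free of finite nonzero rank over $k_i\ot k_j$. So $F(R^e)$ is a progenerator over $R^e$, and $S$ is admissible.

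Suppose that $S$ is Morita equivalent to $R\ot T=T[1/2]\times T[1/3]$. Then $T\ot\Q\neq0$, so both factors are nonzero. Neither $T_1$ nor $T_2$ has a nontrivial central idempotent, and $2$ is not invertible in $T_2$. Hence $T[1/2]$ is Morita equivalent to $T_1$, and $T[1/3]$ to $T_2$.

The ring $T_2\ot\Z_{(2)}$ is local. Indeed, its ideal $I=2(\Z_{(2)}\times M_2(\Z_{(2)}))$ satisfies $I^2=2I$, so it lies in the radical, and the quotient is $\mathbb F_2$. In the same way $T_1\ot\Z_{(3)}$ is local. A ring Morita equivalent to a local ring is a matrix ring over it. Localizing $T$ at $3$ and at $2$, and then tensoring with $\Q$, we obtain
\[
M_m(\Q)\times M_m(\Q)\cong T\ot\Q\cong M_n(\Q)\times M_{2n}(\Q)
\]
for some $m,n\geq1$. This is impossible.
\end{proof}

\begin{Rem}
Purity cannot be dropped from Theorem~\ref{main}(a) either. Let $k=\Z_p$, $R=\mathbb F_p\times\Q_p$ and $S=\mathbb F_p\times\Q_p\times\Q_p$. An $R$-bimodule is a pair $(V,W)$ of vector spaces over $\mathbb F_p$ and $\Q_p$, and $(V,W)\mapsto(V,W,W)$ is a base change functor. If $S$ were Morita equivalent to $R\ot T$ with $T$ faithfully projective, then $T/pT$ would be a matrix algebra over $\mathbb F_p$. Then $T$ would be Azumaya and $T\ot\Q_p$ simple, a contradiction.
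\end{Rem}

\end{document}
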